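\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\cont}{\mathfrak c}
\newcommand{\covM}{\operatorname{cov}(\mathcal M)}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\res}{{\upharpoonright}}
\newenvironment{claimproof}[1]{\begin{proof}[Proof of Claim #1]}{\end{proof}}

\title{Rapid $P$-points, Closed Transversals and Van Douwen Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

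\begin{document}

\begin{abstract}
We ask which ultrapowers of $\omega$ have a definable set of representatives, that is, which ultrafilters $\U$ admit an analytic $\U^*$-MED family. We show that if $\U$ is a rapid $P$-point and $1\leq\alpha<\omega_1$, then there is no analytic $(\U^\alpha)^*$-MED family. This was known for Ramsey ultrafilters. In the other direction, we construct in ZFC a non-principal ultrafilter $\U$ with a closed $\U^*$-MED family.

Under $\covM=\cont$ such an ultrafilter can be a $P$-point, and it can be a $Q$-point, so neither hypothesis of the first theorem can be dropped. The $P$-point answers a question of He, Luo and Zhang. It comes from a ZFC construction of an $F_\sigma$ $P$-ideal $\J$ with a closed Van Douwen $\J$-MED family. In particular, this $F_\sigma$ ideal has an infinite Borel MAD family.
\end{abstract}

\maketitle

\section{Introduction}

Infinite maximal almost disjoint families are never analytic \cite{mathias}, whereas maximal eventually different families can be Borel \cite{HS} and even closed \cite{schrittesser}. The second phenomenon survives when equality is measured by an ideal $\J$ from a wide range of Borel ideals: closed $\J$-MED families exist for $F_\sigma$ ideals and iterated Fr\'echet ideals \cite{HLSZ}, and for $\boldsymbol\Sigma^0_3$ and weakly Farah ideals \cite{HZZ}. He asked what happens for maximal ideals \cite[Problem 49]{problems}. For an ultrafilter $\U$ on a countable set $D$, a $\U^*$-MED family is a transversal for the ultrapower $\omega^D/\U$.

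He, Luo and Zhang \cite{HLZ} proved that the Fubini powers $\U^\alpha$ of a Ramsey ultrafilter have no analytic transversal. Under $V=L$ they found a Ramsey ultrafilter with a coanalytic one. Their results leave open whether any non-principal ultrafilter has an analytic transversal, and they ask this for $P$-points \cite[Question 6.3]{HLZ}.

Our first result weakens the hypothesis of \cite[Corollary 5.14]{HLZ}. \emph{If $\U$ is a rapid $P$-point and $1\leq\alpha<\omega_1$, then $\U^\alpha$ has no analytic transversal} (Theorem \ref{thm:rapid}). The proof in \cite{HLZ} rests on the complete $\U$-Ramsey property of analytic sets, which characterizes Ramsey ultrafilters. We build two members of the transversal by a back-and-forth argument instead.

It is natural to expect that no hypothesis on $\U$ is needed, but this is false. \emph{In ZFC there is a non-principal ultrafilter with a closed transversal} (Theorem \ref{thm:zfc}). In fact a single closed set is a transversal for $2^\cont$ ultrafilters. Moreover, \emph{under $\covM=\cont$ there are both a $P$-point and a $Q$-point with closed transversals} (Theorem \ref{thm:sharp}). Since $Q$-points are rapid, both hypotheses of the first result are needed. The question of He, Luo and Zhang is therefore independent of ZFC, and it remains so if $P$-points are assumed to exist.

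The $P$-point is obtained from Van Douwen maximality, which asks for maximality on every positive set. No analytic family has this property for $\mathrm{Fin}$ \cite{raghavan}, and in $\omega^\omega$ none has it for $\mathcal{ED}$, $\mathcal{ED}_{\mathrm{fin}}$ or $\mathrm{Fin}^\alpha$ \cite[Section 3]{HLZ}. Question 6.1 of \cite{HLZ} asks which coanalytic ideals admit one. We give an example: \emph{in ZFC there is an $F_\sigma$ $P$-ideal $\J$ with a closed Van Douwen $\J$-MED family} (Theorem \ref{thm:vd}). Consequently there is an infinite Borel $\J$-MAD family (Corollary \ref{cor:mad}).

This corollary contradicts the statement, in the 2018 preprint \cite[Theorem 3.1]{HST}, that no $F_\sigma$ ideal has an infinite analytic MAD family. The later paper \cite{HLZs} credits Haga, Schrittesser and T\"ornquist with the case of the iterated Fr\'echet ideals, proves the cases $\mathcal{ED}$ and $\mathcal{ED}_{\mathrm{fin}}$, and asks whether its method extends to all $F_\sigma$ ideals. None of those cases is affected by our example.

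Several ideas are borrowed. Both of our closed families consist of functions that copy prescribed values on one set and code their own index elsewhere, as in Horowitz and Shelah \cite{HS}. The ZFC ultrafilter is built by a variant of Kunen's method of independent families \cite{kunen}. The proof for rapid $P$-points combines the gluing of members of the family, used in \cite{raghavan,HLZ}, with a stabilization of nodes in the spirit of \cite{tornquist,HST}.

\section{Preliminaries}

\subsection{Notations}

Ideals and filters are proper. We write $\J^+$ for the $\J$-positive sets and ${}^*$ for the dual ideal or filter. For functions $f$ and $g$, $\Eq(f,g)$ is the set of points of their common domain at which they agree.

Let $\J$ be an ideal on a countable set $D$. A family $\E\subseteq\omega^D$ is \textbf{$\J$-e.d.} if $\Eq(f,g)\in\J$ for distinct $f,g\in\E$. Such a family is \textbf{$\J$-MED} if for each $h\in\omega^D$ some $f\in\E$ has $\Eq(h,f)\in\J^+$. It is \textbf{Van Douwen $\J$-MED} if for each $h\in\omega^D$ and $X\in\J^+$ some $f\in\E$ has $X\cap\Eq(h,f)\in\J^+$. A $\J$-MED family is infinite, since a finite family can be avoided at every point. If $\U$ is an ultrafilter, then $\E$ is $\U^*$-MED exactly when each $h$ agrees on a set in $\U$ with a unique member of $\E$, its \textbf{representative}. A \textbf{$\J$-MAD family} is a maximal family of positive sets whose pairwise intersections lie in $\J$. We call $\J$ a \textbf{$P$-ideal} if any countably many of its members are almost contained in a single member.

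A non-principal ultrafilter $\U$ on $\omega$ is a \textbf{$P$-point} if $\U^*$ is a $P$-ideal. Equivalently, for every partition of $\omega$ into sets outside $\U$, some member of $\U$ meets each piece finitely. It is a \textbf{$Q$-point} if every finite-to-one function is injective on a member of $\U$. It is \textbf{rapid} if for every increasing sequence $\langle n_k\rangle$ some $X\in\U$ has $|X\cap n_k|\leq k$ for all $k$. Every $Q$-point is rapid, and the Ramsey ultrafilters are the $P$-points that are also $Q$-points. These notions are transferred to other countable sets by bijections.

The cardinal $\covM$ is uncountable, and any fewer than $\covM$ dense subsets of a countable partial order are met by a filter.

\subsection{Iterated Products}

For ultrafilters $\W$ on $I$ and $\V_i$ on $\omega$, the sum $\sum_{\W}\V_i$ consists of the sets $X\subseteq I\times\omega$ with $\{i:X(i)\in\V_i\}\in\W$, where $X(i)$ is the section of $X$ at $i$.

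Fubini powers are as in \cite{HLZ}. For $1\leq\alpha<\omega_1$ fix ordinals $\gamma_n^\alpha<\alpha$, all equal to $\beta$ if $\alpha=\beta+1$, and positive, increasing and cofinal if $\alpha$ is a limit. Put $S_0=\{\emptyset\}$ and $S_\alpha=\{n^\frown s:n\in\omega,\ s\in S_{\gamma^\alpha_n}\}$. Let $\U^0=\{S_0\}$, and let $\U^\alpha$ be the ultrafilter of all $X\subseteq S_\alpha$ with $\{n:X(n)\in\U^{\gamma^\alpha_n}\}\in\U$. Thus $\U^1$ is $\U$.

\subsection{A Partition Lemma}

The next lemma is of a known kind; compare \cite{NR}. We derive it from the density Hales--Jewett theorem \cite{FK}: for all $q$ and $\delta>0$ and all large $N$, each subset of $q^N$ of density at least $\delta$ contains a combinatorial line.

\begin{lem}\label{lem:lines}
For all $k\geq2$ and $r\geq1$ there are a finite set $V$ and a family of $k$-element subsets of $V$, called lines, with the following properties. Distinct lines share at most one point. In every partition of $V$ into $r$ pieces, some piece contains a line. Every function on $V$ is constant or injective on some line.
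\end{lem}
\begin{proof}
Take a prime $q\geq k$, put $\delta=\min(1/r,q^{-2})$, and let $V=\mathbb F_q^N$ with $N$ so large that each subset of density at least $\delta$ contains an affine line. This handles partitions, and also functions with a fibre of density at least $\delta$. Suppose all fibres of $g$ have density less than $\delta$, and choose $a,b\in V$ uniformly at random. For $t\neq t'$ the pair $(a+tb,a+t'b)$ is uniform in $V^2$, so $g(a+tb)=g(a+t'b)$ has probability less than $q^{-2}$. Hence $t\mapsto g(a+tb)$ is injective for some $a,b$. Finally, replace each affine line by $k$ of its points.
\end{proof}

\section{Definable Van Douwen $\J$-MED Families}

\subsection{The ideal}

Put $r_n=2^{8^n+1}$. In a family of sets called blocks, a \textbf{child} of a block is a maximal block properly contained in it.

\begin{lem}\label{lem:blocks}
For each $n\in\omega$ there is a finite set $D_n$ with a family of blocks, each having a weight in $\{2^{-l}:l\leq n\}$ and some having a label in $\{0,\dots,n\}$, such that the following hold.
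\begin{enumerate}
\item Every block has at least two points, and blocks sharing two points are comparable under inclusion. A block properly contained in $B$ has at most half the weight of $B$.
\item $D_n$ is an unlabelled block of weight $1$, and some point $*_n\in D_n$ lies in no other block.
\item Let $B$ have weight greater than $2^{-n}$. In every partition of $B$ into $r_n$ pieces, some piece contains an unlabelled child of $B$ of half its weight. Every function on $B$ is constant or injective on some such child.
\item A block $B$ has a child with any given label $c\leq n$ and any given weight $2^{-l}$, $l\leq n$, smaller than the weight of $B$.
\end{enumerate}
\end{lem}
\begin{proof}
By downward recursion on $l\leq n$ we build a structure whose underlying set $B_l$ is an unlabelled block of weight $2^{-l}$. The set $B_n$ has two points and no other blocks. For $l<n$, apply Lemma \ref{lem:lines} with $k=|B_{l+1}|$ and $r=r_n$, and put a copy of the structure $B_{l+1}$ on each line. For each $l'\in(l,n]$ and $c\leq n$, add a disjoint copy of $B_{l'}$ and give its top block the label $c$. Add one further point, and let $B_l$ be the union. Blocks from different copies share at most one point, so all the assertions follow by induction, with $D_n=B_0$.
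\end{proof}

By (1), \emph{every block that properly contains a child of $B$ contains $B$}.

Let $D$ be the disjoint union of the \textbf{levels} $D_n$, and let $D_{\geq n}=\bigcup_{m\geq n}D_m$. For $X\subseteq D$, let $w_n(X)$ be the largest weight of a block contained in $X\cap D_n$, or $0$ if there is none. Define
\[
w(X)=\sum_n w_n(X),\qquad \J=\{X\subseteq D:w(X)<\infty\}.
\]
If $B$ is a block, then $w(B)$ is its weight. By Lemma \ref{lem:blocks}(3),
\begin{equation}\label{eq:union}
w_n(X_1\cup\dots\cup X_k)\leq2\max_i w_n(X_i)+2^{-n}\qquad(k\leq r_n).
\end{equation}

\begin{lem}
$\J$ is an $F_\sigma$ $P$-ideal containing all finite sets.
\end{lem}
\begin{proof}
We have $w(D)=\infty$, finite sets lie in $\J$, and $\J$ is an ideal by \eqref{eq:union}. It is $F_\sigma$ because $w$ is lower semicontinuous. Given $X_i\in\J$ for $i\geq1$, choose $n_i\geq i$ with $w(X_i\cap D_{\geq n_i})\leq2^{-i}$. At most $n$ of the sets $X_i\cap D_{\geq n_i}$ meet $D_n$, so by \eqref{eq:union} their union has weight at most $4$.
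\end{proof}

\subsection{The family}

A \textbf{letter at level $n$} is either the empty function or a function from a labelled block of $D_n$ into $\omega$. A \textbf{word} is a finite sequence $\sigma$ such that $\sigma(n)$ is a letter at level $n$ for each $n<|\sigma|$. Write $B_n^\sigma$ for the domain of $\sigma(n)$, and call $n$ \textbf{active} if $B_n^\sigma\neq\emptyset$. Fix an injection $\sigma\mapsto\#\sigma$ of the set of words into $\omega$. For $n<|\sigma|$ and $d\in D_n$ put
\[
f_\sigma(d)=\begin{cases}\sigma(n)(d),&d\in B_n^\sigma,\\ \#(\sigma\res(n+1)),&d\notin B_n^\sigma.\end{cases}
\]

\begin{defn}
A word $\sigma$ is \textbf{regular} if for each active $n$ there is $m\leq n$ such that the nonempty blocks $B_k^\sigma$ with $m\leq k\leq n$ all have label $\#(\sigma\res m)$ and have total weight at most $1$.
\end{defn}

The active levels of a regular word whose blocks have a given label form a \textbf{run}. Since $\#$ is injective, the run with label $\#(\sigma\res m)$ consists of all active levels from $m$ up to its last element. So the runs follow one another, the blocks of a run have total weight at most $1$, and the label of a run codes an initial segment of $\sigma$ that includes all earlier runs.

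Let $u$ be a letter at level $n$ with domain $B$, and let $\tau$ be a word. If $|\tau|>n$, the \textbf{charge} of $u$ against $\tau$ is
\[
\ch(u,\tau)=\begin{cases}w(\Eq(u,f_\tau)),&B\subsetneq B_n^\tau,\\ w(\Eq(u,f_\tau)\setminus B_n^\tau),&\text{otherwise}.\end{cases}
\]
If $|\tau|\leq n$, the charge is $0$. It is always at most $w(B)$, and it depends only on $u$ and $\tau\res(n+1)$. For words put $\ch(\sigma,\tau)=\sum_{n<|\sigma|}\ch(\sigma(n),\tau)$.

\begin{defn}
Define a tree $T$ of words by recursion on length. The empty word is in $T$. A word $\sigma$ of length $n+1$ is in $T$ if it is regular, $\sigma\res n\in T$, and $\ch(\sigma\res n,\tau)\leq1$ for every $\tau\in T$ of length $n$. For a branch $x\in[T]$ let $f_x=\bigcup_n f_{x\res n}$, and let $\E=\{f_x:x\in[T]\}$.
\end{defn}

\begin{lem}\label{lem:overlap}
If $\sigma,\tau\in T$ and $\Delta$ is the length of their longest common initial segment, then $w(\Eq(f_\sigma,f_\tau)\cap D_{\geq\Delta})\leq12$. The family $\E$ is closed and $\J$-e.d.
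\end{lem}
\begin{proof}
We may assume $|\sigma|=|\tau|>\Delta$. The last letter has charge at most $1$, so $\ch(\sigma,\tau)\leq2$ and $\ch(\tau,\sigma)\leq2$ by the definition of $T$.

Let $\Delta\leq n<|\sigma|$. The functions $f_\sigma$ and $f_\tau$ differ on $D_n\setminus(B_n^\sigma\cup B_n^\tau)$. So $\Eq(f_\sigma,f_\tau)\cap D_n$ is covered by the two sets whose weights define $\ch(\sigma(n),\tau)$ and $\ch(\tau(n),\sigma)$, together with a set $Z_n$. Here $Z_n=B_n^\sigma$ if $B_n^\sigma=B_n^\tau$, and otherwise $Z_n$ has at most one point and weight $0$.

Suppose $n\geq\Delta$ is the last level with $B_n^\sigma=B_n^\tau\neq\emptyset$. The label of this block codes a common initial segment of $\sigma$ and $\tau$, of length at most $\Delta$. By regularity, the blocks $B_k^\sigma$ with $\Delta\leq k\leq n$ have total weight at most $1$. Thus $\sum_{k\geq\Delta}w(Z_k)\leq1$, and \eqref{eq:union} gives the bound $2(2+2+1)+2=12$.

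It follows that $\E$ is $\J$-e.d. Since $f_x(*_n)=\#(x\res(n+1))$, if $f_{x_j}$ converges to $f$, then $x_j$ converges to some $x\in[T]$ and $f=f_x$. So $\E$ is closed.
\end{proof}

\subsection{Maximality}

The next lemma copies $h$ on a light part of a heavy set $Y$. The resulting charge against $\tau$ is only a small fraction of the agreement between $h$ and $f_\tau$ on $Y$.

\begin{lem}\label{lem:run}
Let $h\in\omega^D$ and $c\in\omega$, let $M\geq8$ be a power of $2$, and let $Y\subseteq D_{\geq\max(M,c)}$ have $w(Y)\geq M$. There are a finite set $W$ and blocks $S_n\subseteq Y\cap D_n$ with label $c$, for $n\in W$, such that $\frac14\leq\sum_{n\in W}w(S_n)\leq\frac12$ and, for every regular word $\tau$,
\[
\sum_{n\in W}\ch(h\res S_n,\tau)\leq\frac4M\bigl(1+w(Y\cap\Eq(h,f_\tau))\bigr).
\]
\end{lem}
\begin{proof}
Let $v_n=w_n(Y)\leq1$. The levels with $v_n<M2^{-n}$ contribute at most $M2^{1-M}\leq1$ to $w(Y)$. So there is a finite set $W$ of levels with $v_n\geq M2^{-n}$ such that $M/4\leq\sum_{n\in W}v_n\leq M/2$. For $n\in W$ choose a block $P_n\subseteq Y\cap D_n$ of weight $a_n=v_n/2$ on which $h$ is constant or injective.

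For $\gamma\in\omega$ put
\[
\beta(\gamma)=\sum_{n\in W}\ \sum\Bigl\{\frac{a_n^2}{w(B)}:B\supseteq P_n\text{ is a block with label }\gamma\Bigr\}.
\]
The blocks containing $P_n$ form a chain in which the weight at least doubles at each step. Hence $\sum_\gamma\beta(\gamma)\leq\sum_{n\in W}2a_n\leq M/2$. For $n\in W$ we have $n\geq M$, so at most $8^n$ numbers $\gamma$ satisfy $\beta(\gamma)\geq4^{-n}$.

Let $\Lambda_n$ be the set of words $\rho$ of length greater than $n$ such that either $\beta(\#\rho)\geq4^{-n}$ or $h$ is constant on $P_n$ with value $\#\rho$. Then $|\Lambda_n|\leq8^n+1$. By Lemma \ref{lem:blocks}(3), $P_n$ has an unlabelled child $Q_n$ of weight $v_n/4$ such that, for each $\rho\in\Lambda_n$, the function $f_\rho$ agrees with $h$ everywhere or nowhere on $Q_n$. Let $S_n$ be a child of $Q_n$ with label $c$ and weight $v_n/M$. The total weight of the $S_n$ is as required.

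Fix a regular $\tau$, and consider only those $n\in W$ with $\ch(h\res S_n,\tau)>0$. Call such an $n$ \emph{listed} if $\tau\res(n+1)=\rho\res(n+1)$ for some $\rho\in\Lambda_n$. If $n$ is listed, then $f_\tau$ agrees with $h$ on all of $Q_n$, so
\[
\ch(h\res S_n,\tau)\leq\frac{v_n}M\leq\frac4M\,w_n(Y\cap\Eq(h,f_\tau)).
\]
It remains to show that the unlisted levels have total charge at most $4/M$.

Let $n$ be unlisted. Then $S_n\subsetneq B_n^\tau$. For otherwise $h$ takes the value $\#(\tau\res(n+1))$ at two points of $S_n$, so it is constant on $P_n$ and $\tau\res(n+1)\in\Lambda_n$. Hence $B_n^\tau\supseteq Q_n$. As $B_n^\tau$ is labelled and $Q_n$ is not, we get $B_n^\tau\supseteq P_n$.

Split the unlisted levels according to the runs of $\tau$ into nonempty sets $N_1<\dots<N_k$. Let $\gamma_i$ be the label of the run containing $N_i$, and let $n_i=\max N_i$. We have $\sum_{n\in N_1}a_n\leq\sum_{n\in N_1}w(B_n^\tau)\leq1$. For $i>1$, the label $\gamma_i$ codes an initial segment of $\tau$ of length greater than $n_{i-1}$. Since $n_{i-1}$ is unlisted, $\beta(\gamma_i)<4^{-n_{i-1}}$. By the Cauchy--Schwarz inequality,
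\[
\Bigl(\sum_{n\in N_i}a_n\Bigr)^2\leq\sum_{n\in N_i}w(B_n^\tau)\cdot\sum_{n\in N_i}\frac{a_n^2}{w(B_n^\tau)}\leq\beta(\gamma_i)<4^{-n_{i-1}}.
\]
So the sum of $a_n$ over all unlisted levels is at most $1+\sum_{i>1}2^{-n_{i-1}}\leq2$. The charge at level $n$ is at most $2a_n/M$, which finishes the proof.
\end{proof}

\begin{thm}\label{thm:vd}
The closed family $\E$ is Van Douwen $\J$-MED. More generally, let $\F\subseteq\J^+$ be nonempty and closed under finite intersections, with $|\F|<\covM$. Then for every $h\in\omega^D$ there is $f\in\E$ such that $X\cap\Eq(h,f)\in\J^+$ for all $X\in\F$.
\end{thm}
\begin{proof}
The first assertion follows from Lemma \ref{lem:overlap} and the case $|\F|=1$ of the second. For $X\in\F$ and a word $\tau$ put $\mu_X(\tau)=w(X\cap\Eq(h,f_\tau))$. This is monotone in $X$ and $\tau$, and it grows by at most $1$ when a letter is added. It suffices to find a nonempty $\mathbb P\subseteq T$ such that
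\begin{equation}\label{eq:dense}
\text{for all $\sigma\in\mathbb P$ and $X\in\F$, $\mu_X$ is unbounded on the extensions of $\sigma$ in $\mathbb P$.}
\end{equation}
Indeed, a filter on the countable order $\mathbb P$ meeting all the dense sets $\{\sigma:\mu_X(\sigma)>k\}$ gives a branch $x\in[T]$, and $f_x$ is as required.

Call $\rho\in T$ \emph{$X$-bounded} if $\mu_X$ is bounded on the extensions of $\rho$ in $T$. Let $T'$ be the subtree of those $\rho$ that are not $X$-bounded for any $X\in\F$. If $T'$ is nonempty and satisfies \eqref{eq:dense}, we are done, so assume otherwise. Call the minimal elements of $T\setminus T'$ \emph{exits}. They are pairwise incomparable.

\begin{claim}\label{claim:exit}
There is $K$ with the following property. For all $X\in\F$, all $M,n_0\in\omega$ and every finite set $\Gamma$ of exits, there are $Y\subseteq X\cap D_{\geq n_0}$ with $w(Y)\geq M$ and a set $\Gamma'$ of at most one exit, disjoint from $\Gamma$, such that $w(Y\cap\Eq(h,f_\tau))\leq K$ for every $\tau\in T$ extending no member of $\Gamma'$.
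\end{claim}
\begin{claimproof}{\ref{claim:exit}}
If $T'=\emptyset$, then some $\mu_{X_0}$ has a bound $K$ on $T$. Take $Y=X\cap X_0\cap D_{\geq n_0}$ and $\Gamma'=\emptyset$.

Otherwise there are $\rho_0\in T'$, $X_0\in\F$ and $K_0$ such that $\mu_{X_0}\leq K_0$ on the extensions of $\rho_0$ in $T'$. We show that $K=12$ works. Shrinking $X$ within $\F$, assume that $X\subseteq X_0$ and that all members of $\Gamma$ are $X$-bounded. Since $\rho_0\in T'$, it has an extension $\theta\in T$ with $\mu_X(\theta)>K_0+1+n_0+M$ that extends no member of $\Gamma$. Then $\theta\notin T'$, so $\theta$ extends an exit $\rho\notin\Gamma$. The predecessor of $\rho$ lies in $T'$ and extends $\rho_0$, so $\mu_X(\rho)\leq K_0+1$. Put
\[
\Gamma'=\{\rho\},\qquad Y=X\cap\Eq(h,f_\theta)\cap D_{\geq\max(n_0,|\rho|)}.
\]
Then $w(Y)\geq M$. If $\tau\in T$ does not extend $\rho$, then the longest common initial segment of $\tau$ and $\theta$ is shorter than $\rho$. As $Y\cap\Eq(h,f_\tau)\subseteq\Eq(f_\theta,f_\tau)\cap D_{\geq|\rho|}$, Lemma \ref{lem:overlap} applies.
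\end{claimproof}

Let $\mathbb P$ be the set of regular words $\sigma$ for which there are $\varepsilon>0$ and a finite set $\Gamma$ of exits such that, for all $\tau\in T$,
\[
\ch(\sigma,\tau)\leq\begin{cases}1-\varepsilon,&\tau\text{ extends a member of }\Gamma,\\ \frac12-\varepsilon,&\text{otherwise}.\end{cases}
\]
The empty word is in $\mathbb P$. Every initial segment of a member of $\mathbb P$ is regular and has charge less than $1$ against all of $T$, so $\mathbb P\subseteq T$ by induction on length.

Let $\sigma\in\mathbb P$, with witnesses $\varepsilon$ and $\Gamma$, and let $X\in\F$. Choose a power of two $M\geq8$ with $4(1+K)/M\leq\varepsilon/2$. Apply Claim \ref{claim:exit} with $n_0=\max(M,\#\sigma,|\sigma|)$ to get $Y$ and $\Gamma'$, and then Lemma \ref{lem:run} with $c=\#\sigma$. Extend $\sigma$ to a word $\sigma'$ by using the letter $h\res S_n$ at each $n\in W$ and the empty letter at the other new levels. This word is regular, and $\mu_X(\sigma')\geq\mu_X(\sigma)+\frac14$.

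If $\tau\in T$ extends no member of $\Gamma'$, the new letters add at most $\varepsilon/2$ to the charge against $\tau$. If $\tau$ extends the member of $\Gamma'$, then it extends no member of $\Gamma$. In that case the old charge is at most $\frac12-\varepsilon$, and the new letters add at most $\frac12$. So $\varepsilon/2$ and $\Gamma\cup\Gamma'$ witness $\sigma'\in\mathbb P$. Repeating this step proves \eqref{eq:dense}.
\end{proof}

The following is the trace argument of \cite[Theorem 3.11]{HLZ}.

\begin{cor}\label{cor:mad}
The $F_\sigma$ $P$-ideal $\J$ has an infinite Borel $\J$-MAD family.
\end{cor}
\begin{proof}
Partition $D$ into sets $X_i$, $i\in\omega$, each a union of infinitely many levels. Choose distinct $f_i\in\E$ and let $g$ equal $f_i$ on $X_i$. Consider $\mathcal A=\{\Eq(g,f):f\in\E\}\cap\J^+$. For distinct $f,f'\in\E$ we have $\Eq(g,f)\cap\Eq(g,f')\in\J$. So $\mathcal A$ is $\J$-almost disjoint, and it is infinite because it contains each $\Eq(g,f_i)$. It is an injective continuous image of a Borel set, hence Borel. It is maximal by Theorem \ref{thm:vd}.
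\end{proof}

\section{Ultrafilter Maximality}

\subsection{Fubini powers of rapid $P$-points}

\begin{thm}\label{thm:rapid}
Let $\U$ be a rapid $P$-point and let $1\leq\alpha<\omega_1$. Then there is no analytic $(\U^\alpha)^*$-MED family in $\omega^{S_\alpha}$.
\end{thm}
\begin{proof}
Suppose $\E$ is such a family. For each initial segment $s$ of a member of $S_\alpha$ define an equivalence relation $=_s$ on $\omega^{S_\alpha}$ by recursion. If $s\in S_\alpha$, then $f=_sg$ means $f(s)=g(s)$. Otherwise it means $\{m:f=_{s^\frown m}g\}\in\U$. Thus $f=_\emptyset g$ if and only if $\Eq(f,g)\in\U^\alpha$. We write $=_m$ for $=_{\langle m\rangle}$.

Let $\langle g_k\rangle$ be a sequence in $\E$ and let $\langle i_k\rangle$ be strictly increasing. Put $h(d)=g_k(d)$ when $i_k\leq d(0)<i_{k+1}$, and $h(d)=0$ when $d(0)<i_0$. The representative of $h$ in $\E$ is the \emph{gluing} of $\langle g_k\rangle$ along $\langle i_k\rangle$.

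A statement holds for \emph{all sufficiently sparse} $\langle i_k\rangle$ if there is $q\in\omega^\omega$ such that it holds whenever $i_{k+1}>q(i_k)$ for all large $k$. This notion is preserved by countable conjunctions. For any given numbers $m_k$, all sufficiently sparse sequences satisfy $i_k>m_k$ for all large $k$. Call $A\subseteq\E$ \emph{stable} if, for each injective sequence in $\E$ with almost all terms in $A$, its gluings along all sufficiently sparse sequences lie in $A$. Countable intersections of stable sets are stable.

\begin{claim}\label{claim:stable}
\leavevmode
\begin{enumerate}
\item Cofinite subsets of $\E$ are stable.
\item A decreasing sequence of infinite stable sets has infinite intersection.
\item Let $\emptyset\neq B\subseteq\E$, let $R_b\in\U$ for $b\in B$, and let $\I$ be a partition of $\omega$ into finite intervals. Let $B'$ consist of the $f\in\E$ for which there is $Z\in\U$ such that
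\[
\forall I\in\I\ \exists b\in B\ \forall m\in Z\cap I\ (m\in R_b\text{ and }f=_mb).
\]
Then $B'$ is stable and contains $B$.
\end{enumerate}
\end{claim}
\begin{claimproof}{\ref{claim:stable}}
(1) It suffices to treat $\E\setminus\{f\}$. Let $\langle g_k\rangle$ be injective. For large $k$ the set $N_k=\{m:g_k=_mf\}$ is not in $\U$. As $\U$ is a $P$-point, some $Z\in\U$ meets each of these sets finitely. If $Z\cap N_k\subseteq i_k$ for all large $k$, then the glued function $h$ satisfies $h=_mf$ for only finitely many $m\in Z$. So the gluing is not $f$.

(2) Let the sets be $A_k$, choose distinct $g_k\in A_k$, and let $K\subseteq\E$ be finite. By (1), a sufficiently sparse gluing lies in every $A_k$ and outside $K$.

(3) For $b\in B$ the set $Z=R_b$ witnesses $b\in B'$. Suppose that $Z_k$ witnesses $g_k\in B'$ for all large $k$, and choose $Z\in\U$ almost contained in each $Z_k$. Let $\langle i_k\rangle$ be so sparse that, for all large $k$, we have $Z\setminus i_k\subseteq Z_k$ and the points $i_k,i_{k+1}$ lie in different members of $\I$. Let $h$ be the glued function and $f$ its representative.

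Almost every $I\in\I$ contains at most one $i_k$. Cut $I$ at this point into a left and a right part, counting all of $I$ as the left part if there is no such point. Either the union of the left parts or the union of the right parts is in $\U$; call it $L$. Let $Z'=Z\cap L\cap\{m:f=_mh\}\in\U$. For almost every $I$, the set $Z'\cap I$ lies in $Z_k\cap[i_k,i_{k+1})$ for a single $k$, and $f=_mg_k$ on it. So the member of $B$ that serves $g_k$ on $I$ also serves $f$. Thus $Z'$ minus a finite set witnesses $f\in B'$.
\end{claimproof}

Fix a continuous surjection $p:\omega^\omega\to\E$, a point $y_f\in p^{-1}(f)$ for each $f\in\E$, and a countably infinite $B_0\subseteq\E$. Let $t\in\omega^{<\omega}$, and let $F$ be a finite set of pairs $(s,g)$, where $s$ is a nonempty initial segment of a member of $S_\alpha$ and $g\in B_0$. These data define a \emph{cell}
\[
C(t,F)=\{f\in\E:t\subseteq y_f\text{ and }f=_sg\text{ for all }(s,g)\in F\}.
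\]
Enumerate the cells as $C_j$, $j\in\omega$. Let $A_0$ be the set of $f\in\E$ such that $\{m:\exists g\in B_0\ f=_mg\}\in\U$. It is infinite and stable, by Claim \ref{claim:stable}(3) for the partition into singletons. Let $A_{j+1}$ be an infinite stable subset of $A_j$ disjoint from $C_j$ if there is one, and let $A_{j+1}=A_j$ otherwise. Then $A=\bigcap_jA_j$ is infinite and stable, and
\begin{equation}\label{eq:persist}
\text{a cell that meets $A$ meets every infinite stable subset of $A$.}
\end{equation}
By Claim \ref{claim:stable}(1), such a cell meets $A$ in an infinite set. For $f\in A\cap C(t,F)$, the following set belongs to $\U$:
\[
G_F(f)=\{m:\exists g\in B_0\ f=_mg\}\cap\bigcap_{(s,g)\in F,\ s\notin S_\alpha}\{m:f=_{s^\frown m}g\}.
\]

A \emph{position} is a triple $\pi=(t_0,t_1,F)$ such that both cells $C(t_i,F)$ meet $A$. There are countably many positions. A finite set $u\subseteq\omega$ is \emph{addable at $\pi$} if there are $f_i\in A\cap C(t_i,F)$, $i<2$, such that $u\subseteq G_F(f_0)\cap G_F(f_1)$ and $f_0=_mf_1$ for all $m\in u$. Subsets of addable sets are addable.

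For each addable $u$ fix such $f_0,f_1$, and for $m\in u$ fix $g_m\in B_0$ with $f_0=_mg_m$. Define $\pi^u=(t_0',t_1',F')$, where $t_i'=y_{f_i}\res(|t_i|+1)$ and
\[
F'=F\cup\{(\langle m\rangle,g_m):m\in u\}\cup\{(s^\frown m,g):(s,g)\in F,\ s\notin S_\alpha,\ m\in u\}.
\]
This is a position, as witnessed by $f_0$ and $f_1$. If $v$ is addable at $\pi^u$, then $u\cup v$ is addable at $\pi$, with the same witnesses.

\begin{claim}\label{claim:interval}
For every position $\pi$ and every partition $\I$ of $\omega$ into finite intervals, there is $Z\in\U$ such that $Z\cap I$ is addable at $\pi$ for every $I\in\I$.
\end{claim}
\begin{claimproof}{\ref{claim:interval}}
Let $\pi=(t_0,t_1,F)$. Apply Claim \ref{claim:stable}(3) to the infinite set $B=A\cap C(t_0,F)$, with $R_b=G_F(b)$. Then $A\cap B'$ is infinite and stable, so by \eqref{eq:persist} it contains some $f_1\in C(t_1,F)$. If $Z$ witnesses $f_1\in B'$, then $Z\cap G_F(f_1)$ is as required.
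\end{claimproof}

\begin{claim}\label{claim:small}
For every position $\pi$ and $j\in\omega$ there is $H(\pi,j)\in\U$ all of whose subsets of size at most $j$ are addable at $\pi$.
\end{claim}
\begin{claimproof}{\ref{claim:small}}
We use induction on $j$, for all positions at once. The case $j=0$ is trivial. For the step, choose $H\in\U$ almost contained in $H(\pi^u,j)$ for every $u$ addable at $\pi$. Choose $0=n_0<n_1<\cdots$ so that $H\setminus n_{k+1}\subseteq H(\pi^u,j)$ for every addable $u\subseteq n_k$. Let $Z$ be given by Claim \ref{claim:interval} for the intervals $I_k=[n_k,n_{k+1})$. Let $H(\pi,j+1)\in\U$ be a subset of $H\cap Z$ that meets only intervals $I_k$ with $k$ of one parity.

Let $v\subseteq H(\pi,j+1)$ be nonempty and of size at most $j+1$. Let $I_k$ be the first interval meeting $v$. Then $u=v\cap I_k$ is addable at $\pi$. The set $v\setminus u$ has size at most $j$ and lies in $H\setminus n_{k+2}\subseteq H(\pi^u,j)$, so it is addable at $\pi^u$. Hence $v$ is addable at $\pi$.
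\end{claimproof}

Take two distinct members of $A$. By continuity of $p$, they give a position $\pi_*=(t_0,t_1,\emptyset)$ such that the basic open sets determined by $t_0$ and $t_1$ have disjoint images under $p$. Choose $H\in\U$ almost contained in every $H(\pi,j)$. Define finite sets of positions $\Pi_k$ and increasing numbers $n_k$ as follows. Start with $\Pi_0=\{\pi_*\}$. Choose $n_k$ so that $H\setminus n_k\subseteq H(\pi,k+1)$ for all $\pi\in\Pi_k$, and put
\[
\Pi_{k+1}=\Pi_k\cup\{\pi^u:\pi\in\Pi_k,\ u\subseteq n_k\text{ addable at }\pi\}.
\]
Since $\U$ is rapid, there is $X\in\U$ with $X\subseteq H\setminus n_0$ and $|X\cap n_k|\leq k$ for all $k$. We may assume, for some $e<2$, that $X_k=X\cap[n_k,n_{k+1})$ is empty unless $k\equiv e\pmod 2$.

Let $\pi_e=\pi_*$. Given $\pi_k\in\Pi_k$, the set $X_k\subseteq H(\pi_k,k+1)$ has size at most $k+1$ and so is addable at $\pi_k$. Put $\pi_{k+2}=\pi_k^{X_k}\in\Pi_{k+2}$. Write $\pi_k=(t_0^k,t_1^k,F_k)$, and let $f_i=p(\bigcup_kt_i^k)$ for $i<2$. Then $f_0$ and $f_1$ are distinct members of $\E$.

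Let $Y$ be the set of $d\in S_\alpha$ whose successive entries lie in sets $X_k$ with strictly increasing indices $k$. Induction on $\alpha$, applied to all tails of $X$ at once, shows that $Y\in\U^\alpha$. Let $d\in Y$. By the definition of $\pi^u$, the nonempty initial segments of $d$ enter the sets $F_k$ one after another, paired with the same $g\in B_0$. So $(d,g)\in F_k$ for all large $k$, and every member of $C(t_i^k,F_k)$ then takes the value $g(d)$ at $d$. These cells are nonempty and $p$ is continuous, so $f_0(d)=g(d)=f_1(d)$. Thus $Y\subseteq\Eq(f_0,f_1)$, a contradiction.
\end{proof}

\subsection{Closed $\U^*$-MED families in ZFC}

In this subsection $D$ is any countable set. Let $\langle A_x:x\in R\rangle$ be a family of subsets of $D$. For a finite partial function $p$ from $R$ to $2$, let $A_p$ be the intersection of the sets $A_x$ with $p(x)=1$ and $D\setminus A_x$ with $p(x)=0$. The family is \textbf{independent over} a filter $\F$ if every $A_p$ is \textbf{$\F$-positive}, that is, meets every member of $\F$.

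In Kunen's method \cite{kunen}, one decides a set by giving up some members of an independent family. We need all the members given up to be decided negatively.

\begin{lem}\label{lem:kunen}
Let $\langle A_x:x\in R\rangle$ be independent over $\F$, and let $\langle X_j:j\in J\rangle$ be sets with $X_i\cap X_j\in\F^*$ for $i\neq j$. There are a countable $K\subseteq R$ and a filter $\F'\supseteq\F$ such that
\begin{enumerate}
\item $D\setminus A_x\in\F'$ for all $x\in K$;
\item $\langle A_x:x\in R\setminus K\rangle$ is independent over $\F'$;
\item either $X_j\in\F'$ for some $j$, or $D\setminus X_j\in\F'$ for all $j$.
\end{enumerate}
\end{lem}
\begin{proof}
By Zorn's lemma, assume $\F$ is maximal among the filters over which the family is independent. If $Y$ is $\F$-positive, then $D\setminus Y\notin\F$. By maximality there is a finite partial function $p_Y$ with $A_{p_Y}\setminus Y\in\F^*$. The functions $p_{X_j}$, for the positive $X_j$, are pairwise incompatible. By the countable chain condition, only countably many $X_j$ are positive.

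Closing off in $\omega$ steps, choose a countable algebra $\mathcal B\subseteq\mathcal P(D)$ and a countable $K\subseteq R$ such that $\mathcal B$ contains all positive $X_j$ and all $A_x$ with $x\in K$, and $\operatorname{dom}p_Y\subseteq K$ for each positive $Y\in\mathcal B$. By independence, there is an ultrafilter $\V\supseteq\F$ containing $D\setminus A_x$ for all $x\in K$. Let $\F'$ be generated by $\F\cup(\V\cap\mathcal B)$. Then (1) and (3) hold. For (2), let $Y\in\V\cap\mathcal B$ and let $q$ be a finite partial function on $R\setminus K$. Modulo $\F^*$, the set $Y\cap A_q$ contains $A_{p_Y\cup q}$, so it is $\F$-positive.
\end{proof}

\begin{thm}\label{thm:zfc}
There is a closed set $\E\subseteq\omega^{\omega\times\omega}$ with the following property. For every sequence $\langle\V_i:i\in\omega\rangle$ of ultrafilters on $\omega$ there is a non-principal ultrafilter $\W$ on $\omega$ such that $\E$ is $\U^*$-MED for $\U=\sum_\W\V_i$.
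\end{thm}
\begin{proof}
Identify the index set $\omega$ with the set $I$ of pairs $(n,s)$, where $n\in\omega$ and $s$ is a finite subset of $\omega^n$. Let $D=I\times\omega$. Fix an injection $\#:\omega^{<\omega}\to\omega$, and a continuous surjection $x\mapsto h_x$ from $\omega^\omega$ onto $\omega^D$ all of whose fibres have size $\cont$. For $x\in\omega^\omega$ put
\[
A_x=\{((n,s),k):x\res n\in s\},\qquad e_x((n,s),k)=\#(x\res n).
\]
Let $f_x$ equal $h_x$ on $A_x$ and $e_x$ off $A_x$, and let $\E=\{f_x:x\in\omega^\omega\}$. The map $x\mapsto f_x$ is continuous and $f_x((n,\emptyset),0)=\#(x\res n)$. Hence it is injective and $\E$ is closed.

Let $\F_0$ be the filter of all $X\subseteq D$ such that, for some $N$, we have $X(i)\in\V_i$ for every $i=(n,s)$ with $n\geq N$. The family $\langle A_x:x\in\omega^\omega\rangle$ is independent over $\F_0$, because for all large $n$ the set $A_p$ contains the whole column indexed by $(n,\{x\res n:p(x)=1\})$. Also $\Eq(e_x,e_y)\in\F_0^*$ for $x\neq y$.

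Enumerate $\omega^D=\{u_\xi:\xi<\cont\}$. For $\xi\leq\cont$ we build increasing filters $\F_\xi$ and increasing disjoint sets $C_\xi,N_\xi\subseteq\omega^\omega$ of size at most $|\xi|+\aleph_0$, starting from $C_0=N_0=\emptyset$. Write $R_\xi=\omega^\omega\setminus(C_\xi\cup N_\xi)$. Let $g_x^\xi=h_x$ if $x\in C_\xi$, and $g_x^\xi=e_x$ otherwise. We require:
\begin{enumerate}
\item $A_x\in\F_\xi$ for $x\in C_\xi$, and $A_x\in\F_\xi^*$ for $x\in N_\xi$;
\item $\langle A_x:x\in R_\xi\rangle$ is independent over $\F_\xi$;
\item $\Eq(g_x^\xi,g_y^\xi)\in\F_\xi^*$ for $x\neq y$;
\item if $\xi<\cont$, then $\Eq(u_\xi,g_x^{\xi+1})\in\F_{\xi+1}$ for some $x\notin R_{\xi+1}$.
\end{enumerate}
At limits take unions. This preserves (3), since each $g_x^\xi$ changes at most once as $\xi$ grows.

At stage $\xi$, apply Lemma \ref{lem:kunen} to the sets $\Eq(u_\xi,g_x^\xi)$, $x\in\omega^\omega$, obtaining $K$ and $\F'$. Put $K$ into $N_{\xi+1}$. There are two cases.
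\begin{itemize}
\item Some $\Eq(u_\xi,g_x^\xi)$ is in $\F'$. If $x\in R_\xi\setminus K$, put $x$ into $N_{\xi+1}$ and adjoin $D\setminus A_x$ to $\F'$. Otherwise do nothing more.
\item Every $\Eq(u_\xi,g_y^\xi)$ is in $(\F')^*$. Choose $x\in R_\xi\setminus K$ with $h_x=u_\xi$, put it into $C_{\xi+1}$, and adjoin $A_x$ to $\F'$.
\end{itemize}
Let $\F_{\xi+1}$ be the resulting filter. In both cases (1)--(4) hold.

By (2), there is an ultrafilter $\U\supseteq\F_\cont$ containing $D\setminus A_x$ for all $x\in R_\cont$. Then $\Eq(f_x,g_x^\cont)\in\U$ for every $x$. By (3) and (4), $\E$ is $\U^*$-MED.

Finally, $\W=\{Z\subseteq I:Z\times\omega\in\U\}$ is non-principal because $\U\supseteq\F_0$. For $X\subseteq D$ and $Z=\{i:X(i)\in\V_i\}$ we have $X\mathbin\triangle(Z\times\omega)\in\F_0^*$. So $\U=\sum_\W\V_i$.
\end{proof}

If all the $\V_i$ equal $\V$, then $\U$ projects onto $\V$. So every ultrafilter on $\omega$ is Rudin--Keisler below one for which $\E$ is a transversal, and there are $2^\cont$ such ultrafilters.

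\subsection{$P$-points and $Q$-points}

\begin{thm}\label{thm:sharp}
Assume $\covM=\cont$.
\begin{enumerate}
\item There is a $P$-point $\U$ with a closed $\U^*$-MED family.
\item There is a $Q$-point $\U$ with a closed $\U^*$-MED family.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $D$, $\J$ and $\E$ be as in Section 3, and enumerate $\omega^D=\{h_\xi:\xi<\cont\}$. By Theorem \ref{thm:vd}, we can choose $f_\xi\in\E$ recursively so that all finite intersections of the sets $\Eq(h_\xi,f_\xi)$ are $\J$-positive. Let $\U$ be an ultrafilter containing these sets and $\J^*$. It is non-principal, and $\E$ is $\U^*$-MED.

That $\U$ is a $P$-point follows as in \cite[Proposition 5.15]{HLZ}. Let $D$ be partitioned into sets $X_i\notin\U$. Choose distinct $g_i\in\E$, let $h$ equal $g_i$ on $X_i$, and let $f$ be the representative of $h$. Remove from $\Eq(h,f)$ the piece $X_i$ with $g_i=f$, if there is one. The remaining set $B\in\U$ has $B\cap X_i\in\J$ for all $i$. Since $\J$ is a $P$-ideal, some $Z\in\J$ almost contains every $B\cap X_i$. Then $B\setminus Z\in\U$ meets each piece finitely.

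(2) Under $\covM=\cont$, every free filter with a base of size less than $\cont$ extends to a Ramsey ultrafilter \cite{canjar}. No such filter is an ultrafilter, so the usual construction can branch at every step and yields $2^\cont$ Ramsey ultrafilters. Choose pairwise non-isomorphic Ramsey ultrafilters $\V_i$, and let $\U=\sum_\W\V_i$ be given by Theorem \ref{thm:zfc}.

We recall the standard reason why such a sum is a $Q$-point. Let $g:\omega\times\omega\to\omega$ be finite-to-one. Each $g_i=g(i,\cdot)$ is injective on some $X_i\in\V_i$, so the images $g_i(\V_i)$ are distinct $P$-points. For each $i$, take a pseudointersection in $g_i(\V_i)$ of sets separating it from the others. This gives $Y_i'\in g_i(\V_i)$ belonging to no other $g_j(\V_j)$. The sets $Y_i=Y_i'\setminus\bigcup_{j<i}Y_j'\in g_i(\V_i)$ are pairwise disjoint, and $g$ is injective on $\bigcup_i\{i\}\times(X_i\cap g_i^{-1}[Y_i])\in\U$.
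\end{proof}

\begin{cor}
The existence of a $P$-point $\U$ with an analytic $\U^*$-MED family is independent of ZFC together with the existence of a $P$-point.
\end{cor}
\begin{proof}
It holds under CH by Theorem \ref{thm:sharp}. Shelah \cite[Chapter XVIII, \S4]{shelah} gave a model in which there is a unique $P$-point up to isomorphism, and this $P$-point is Ramsey. There it fails, by Theorem \ref{thm:rapid} or already by \cite[Corollary 5.14]{HLZ}.
\end{proof}

\begin{rem}
By \cite[Corollary 5.5]{HLZ}, under $\mathfrak p=\cont$ every Van Douwen family for an $F_\sigma$ ideal $\J$ is finite-section productive, which means that it is $\U^*$-MED for some ultrafilter $\U\supseteq\J^*$. This implication is not provable in ZFC. For the family of Section 3, any such $\U$ is a $P$-point by the proof above, and consistently there are no $P$-points \cite{wimmers}.
\end{rem}

\section{Questions}

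Our results do not characterize the ultrafilters that have an analytic transversal, and we do not know the weakest hypothesis for Theorem \ref{thm:sharp}.

\begin{qst}
Is there a combinatorial characterization of the $P$-points $\U$ that admit an analytic $\U^*$-MED family? Does $\mathfrak d=\cont$ imply that one exists?
\end{qst}

The ideal of Section 3 resembles a summable ideal, but its construction relies on the partition properties of the blocks.

\begin{qst}
Does the summable ideal admit an infinite analytic MAD family, or an analytic Van Douwen family in $\omega^\omega$?
\end{qst}

\end{document}
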